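# A short proof of Miller's decidability criterion for quasianalytic structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. J. Miller proved that the real field, expanded by a family of restricted quasianalytic functions, has a decidable theory if and only if its approximation and precision oracles are decidable. His proof constructs an effective resolution of singularities. We give a short, self-contained proof under the same hypotheses, with no resolution algorithm. The oracles can confirm that an existentially definable set has interior. This makes a certain weak first-order theory enumerable, and the parametrizations we need are then found by searching through its proofs.

## 1. The theorem

### Setting

We recall the definitions of [8, §§3, 4, 10, 11].

A *box* is a product $B\subseteq\mathbb R^n$ of intervals $[a_i,b_i]$ with rational $a_i<b_i$. Its interior is $B^\circ$. The point $\mathbb R^0$ is a box of measure 1, equal to its interior. We write $Z(f)$ for the zero set of $f$ in its domain.

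A smooth function $f(x,y)$ on a box $B\times[c,c']$ is *solvable in $y$* if, after possibly replacing $f$ by $-f$,
$$\partial_yf>0\ \text{ on } B\times[c,c'],\qquad f(x,c)<0<f(x,c')\ \text{ on } B.$$
A system of $k$ functions is *solvable* in $k$ variables if one function is solvable in one of these variables and, once its solution is substituted, the remaining functions are solvable in the remaining ones. This is Miller's condition IF.

A *quasianalytic IF-system* $\mathcal C$ consists of a ring of $C^\infty$ functions on each box $[-r,r]$. These rings contain the coordinate functions, and the ring on $\mathbb R^0$ is a subfield of $\mathbb R$, possibly proper. The axioms are:

- **(C1)** Each member extends to a member on some box $[-s,s]$ with all $s_i>r_i$.
- **(C2)** $\mathcal C$ is closed under composition.
- **(C3)** If $f(x,y)\in\mathcal C$ and $f(x,0)=0$, then $f=yg$ with $g\in\mathcal C$.
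- **(C4)** If $f(x,y)\in\mathcal C$ is solvable in $y$, then its implicit function is in $\mathcal C$.
- **(C5)** A member whose Taylor series at some point is zero is itself zero.

Fix a family $\mathcal S=(S_\sigma)_{\sigma\in\Sigma}$ in $\mathcal C$, where $S_\sigma$ has domain $[-r_\sigma,r_\sigma]$. Assume that $\Sigma$ and $\sigma\mapsto r_\sigma$ are computable. Let $\mathbb R_{\mathcal S}$ be the ordered real field expanded by the $S_\sigma$, each extended by zero outside its box.

An *atom* is an expression $\partial^\alpha S_\sigma(w_1,\dots,w_k)$ in which each $w_l$ is a variable or one of the constants $\pm r_{\sigma,l}$. (Miller treats these constants as coordinates frozen on a face of the box.) An *$\mathcal S$-polynomial* is a rational polynomial in variables and atoms. Its domain is the open set on which each variable argument $w_l$ lies in $(-r_{\sigma,l},r_{\sigma,l})$. A tuple of $\mathcal S$-polynomials is *separated* if no variable is repeated within an atom or shared by two different atoms.

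The two oracles are as follows.

- **Approximation.** Given $\sigma$, $\alpha$, a box $B\subseteq[-r_\sigma,r_\sigma]$ and an open rational interval $I$, it halts if and only if $\partial^\alpha S_\sigma(B)\subseteq I$.
- **Precision.** Given a separated tuple $P(u,v)$, a box in its domain on which it is solvable in $v$, and an index $i$, it halts if and only if the $i$th coordinate of the solution $v(u)$ vanishes identically.

An oracle is *decidable* if some algorithm behaves as it does.

**Theorem 1** (Miller [8, Theorem 0.1]). *The theory of $\mathbb R_{\mathcal S}$ is decidable if and only if the approximation and precision oracles for $\mathcal S$ are decidable.*

"Only if" is immediate. Derivatives are definable, so each question put to an oracle is a first-order sentence computable from the input. The rest of the paper proves "if".

### Previous work

Rolin, Speissegger and Wilkie [13] proved model completeness and o-minimality for quasianalytic classes containing the real constants. Quantifier elimination in richer languages was studied by Rambaud [11], Nowak [10], and Rolin and Servi [12]. These results do not provide a decision procedure from the two oracles. For the exponential function, decidability under Schanuel's conjecture is due to Macintyre and Wilkie [7], with a recent new proof by Berarducci and Gallinaro [1].

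To my knowledge, Miller's is the only previous proof of Theorem 1. He applies the theorem in [9]. His proof makes [13] effective, and he explains the main obstacle in [8, §1]. The precision oracle accepts only nonsingular systems, and the formulas produced by the simple resolution procedure of [13] are not of this form. He therefore develops an effective variant of the Bierstone–Milman algorithm [3] and carries nonsingular "liftings" of all functions through it. This occupies most of [8, §§5–13].

### What is new

The theorem is Miller's; the contribution here is a simpler proof. It rests on three changes.

1. **An interior test** (Lemma 3). The oracles can confirm that an *arbitrary* existentially definable set has interior. By quasianalyticity, this gives a zero test for every existentially definable member of $\mathcal C$, however it was constructed. Liftings become unnecessary.
2. **Proof search in place of effective resolution** (Proposition 6). We monomialize one germ at one point of an arbitrary model of an enumerable theory. This argument need not be effective, and it tracks no centres, exceptional divisors or coverings. Gödel's theorems then supply both a finite parametrization and an algorithm to find it.
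3. **A single induction for complements** (Proposition 9), on the dimension of the parameter box. It needs no cell decomposition and no separate case for open sets.

We also obtain effective model completeness, but we do not reprove Miller's resolution theorem. Beyond elementary calculus and topology, we use only Sard's theorem and the compactness and completeness theorems of first-order logic. No result of [8] or [13], and no resolution or o-minimality theorem, is assumed.

Several ingredients are adapted from earlier work, and all are proved below. The maximal-rank argument in Lemma 3 follows Gabrielov [6] and Wilkie [14], and numerical certification of nonsingular zeros follows [7]. The closure computations in Proposition 4 and the folding of boundaries have counterparts in [8]. The substitutions in Lemma 5 are those of [2, §4] and [13], performed one point at a time as in Zariski's local uniformization. Nonstandard models of similar theories appear in [4, 10, 11]. Fibre cutting and counting sheets are standard in proofs of Gabrielov's complement theorem [2, 5].

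## 2. The interior test

Assume from now on that both oracles are decidable. We use them only as black boxes, so the proof also works relative to the oracles.

A property is *semi-decidable* if some algorithm halts exactly when it holds. If a finite object with such a property exists, we can find one by *search*, running all the tests in parallel.

An *existential set* is a set defined, without parameters, by an existential formula in the language of ordered rings with rational constants and symbols for all the $\partial^\alpha S_\sigma$, extended by zero. Such sets are always given and computed as formulas.

A function on an arbitrary box is *in $\mathcal C$* if it belongs to $\mathcal C$ after the box is translated to be centred at $0$. These functions include the rational polynomials. They are closed under composition and under restriction to smaller boxes. Two more closure properties follow from the axioms.

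- *Derivatives.* Extend $f$ by (C1), divide $f(x+ye_i)-f(x)$ by $y$, and set $y=0$. This shows that $\partial_if$ is in $\mathcal C$.
- *Local solutions of nonsingular systems.* A single nonsingular equation is solvable on a suitable small box around a given zero, so (C4) applies. For a system, eliminate one unknown at a time.

In particular, an $\mathcal S$-polynomial is in $\mathcal C$ on every box in its domain.

**Lemma 2.** *An existential set $X\subseteq\mathbb R^n$ can be effectively written as a finite union of sets $\pi(Z(g))$. Here $g(x,y)$ is a separated $\mathcal S$-polynomial, no $x_i$ occurs in an atom, and $\pi(x,y)=x$.*

*Proof.* Introduce fresh quantified variables for the arguments and the value of each occurrence of a symbol $\partial^\alpha S_\sigma$. These symbols then occur only in conjuncts $v=\partial^\alpha S_\sigma(w)$, with disjoint tuples $w$ of distinct variables.

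Split into cases according to whether each $w$ lies outside its box, in the interior, or in a given relatively open face. The conjunct becomes $v=0$ or $v=\text{an atom}$. Put the remaining polynomial conditions in disjunctive normal form, replace $p>0$ by $\exists s\,(ps^2=1)$, and combine equations by summing squares. ∎

**Lemma 3** (interior test). *It is semi-decidable whether an existential set $X\subseteq\mathbb R^n$ has nonempty interior. In particular, taking $n=0$, truth of existential sentences is semi-decidable.*

*Proof.* Let $g$ be as in Lemma 2. We define a semi-decidable notion of certificate for $g$ such that
$$\pi(Z(g))\text{ is not null}\ \Longrightarrow\ g\text{ has a certificate}\ \Longrightarrow\ \pi(Z(g))\text{ has interior}.$$
It then suffices to search for a certificate for one of the finitely many $g$.

*Step 1: certificates.* A certificate consists of:

- a separated tuple $P=(P_1,\dots,P_k)$ with $P_1=z-g$, where $z$ is a new variable;
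- a splitting of its variables as $(u,v)$, where $u$ includes $x$, and $v=(v_1,\dots,v_k)$ includes $z$;
- a box $A\times V$ in the domain of $P$, and an invertible rational $k\times k$ matrix $L$.

Writing $\Phi(u,v)=v-LP(u,v)$, we require:

**(a)** $\Phi(A\times V)\subseteq V^\circ$, and $\sum_j|\partial\Phi_i/\partial v_j|<1$ on $A\times V$ for every $i$;

**(b)** $z=0$ at every zero of $P$ in $A\times V$.

Condition (a) amounts to finitely many strict inequalities between $\mathcal S$-polynomials on a box. It is semi-decidable: subdivide the box, enclose the values of the atoms using the approximation oracle, and apply interval arithmetic.

Condition (a) also implies that $LP=v-\Phi$ is solvable in $v$. Indeed, $v_k-\Phi_k$ is solvable in $v_k$, and its solution $h$ satisfies
$$\sum_{j<k}\Big|\frac{\partial h}{\partial v_j}\Big|\le\frac{\sum_{j<k}|\partial\Phi_k/\partial v_j|}{1-|\partial\Phi_k/\partial v_k|}<1.$$
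Substituting $h$ for $v_k$ in $\Phi_1,\dots,\Phi_{k-1}$ therefore preserves (a), and we conclude by induction on $k$.

So, once (a) is confirmed, the precision oracle semi-decides (b). If a certificate exists, then $g(u,v(u))=0$ for all $u\in A$, and $\pi(Z(g))$ has interior.

*Step 2: $Z(g)$ is a countable union of nonsingularly defined manifolds.* Let $U$ be the domain of $g$, and let $R$ be the ring of $\mathcal S$-polynomials in $(x,y)$ defined on all of $U$. It is countable and closed under derivatives. For a tuple $f$ in $R$, let $M_f$ be the set of points of $Z(f)\cap U$ at which the differentials $df_i$ are independent and near which $Z(f)\subseteq Z(g)$. This is a manifold contained in $Z(g)$. We claim that these manifolds cover $Z(g)$.

Let $c\in Z(g)$ and $\mathfrak m=\{q\in R:q(c)=0\}$. Choose a longest tuple $f$ in $\mathfrak m$, possibly empty, with independent differentials at $c$. Split the variables as $(s,t)$ so that $\delta=\det(\partial f/\partial t)$ is nonzero at $c=(s_0,t_0)$. Near $c$, the set $Z(f)$ is a graph $t=h(s)$ with $h$ in $\mathcal C$. For $q\in R$ put
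$$\bar q(s)=q(s,h(s)),\qquad D_iq=\det\frac{\partial(f,q)}{\partial(t,s_i)}\in R.$$
The chain rule gives $\overline{D_iq}=\bar\delta\cdot\partial\bar q/\partial s_i$. The maximality of $f$ gives $D_i\mathfrak m\subseteq\mathfrak m$.

Suppose that $\bar q$ has finite order at $s_0$ for some $q\in\mathfrak m$, and choose $q$ making this order least. The order is positive, so some $\overline{D_iq}$ has smaller order, a contradiction. Hence $\bar g$ has zero Taylor series at $s_0$, and $\bar g=0$ by (C5). Thus $c\in M_f$.

*Step 3: existence of a certificate.* Suppose that $\pi(Z(g))$ is not null. By Step 2 and Sard's theorem, some $\pi|_{M_f}$ is a submersion at some point $c$. We can therefore split the variables as $(u,v)$, with $x$ included in $u$ and $\partial f/\partial v$ invertible at $c$.

For every occurrence of a variable $w$ in an atom of $f$, substitute a fresh unknown $w'$ and add the equation $w'-w=0$. Also add the unknown $z$ and the equation $z-g=0$. Include the new unknowns in $v$. We get a separated system $P$ with a zero $(u_0,v_0)$ at which $\partial P/\partial v$ is invertible. Since $c\in M_f$, we have $z=0$ at all nearby zeros.

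Choose a rational $L$ so close to $(\partial P/\partial v)(u_0,v_0)^{-1}$ that the sums in (a) are less than $1/2$ near $(u_0,v_0)$. Work in the maximum norm. Let $V$ be a rational cube of small radius $\varepsilon$ whose centre is within $\varepsilon/4$ of $v_0$. For $v\in V$,
$$\|\Phi(u_0,v)-v_0\|\le\tfrac12\|v-v_0\|\le\tfrac58\varepsilon,$$
so $\Phi(u_0,v)\in V^\circ$. Conditions (a) and (b) now hold for a sufficiently small box $A$ around $u_0$. ∎

We make no further direct use of the precision oracle.

## 3. An enumerable theory

We build a second language by adding function symbols to the language of ordered rings with rational constants. Each new symbol $f$ denotes a function on a box $B_f$, extended by zero.

A term is *legal on a box $B$* if, for each subterm $f(\tau_1,\dots,\tau_k)$ with $f$ a new symbol, the map $(\tau_1,\dots,\tau_k)$ sends $B$ into $B_f^\circ$.

Let $\theta(t)=(3t-t^3)/2$. It maps $[-2,2]$ into $[-1,1]$, maps $(-1,1)$ onto itself, and fixes $\pm1$. The symbols are generated by three rules, and each is coded by the data that introduce it.

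1. For all $\sigma$ and $\alpha$, there is a symbol for $(\partial^\alpha S_\sigma)\big(r_{\sigma,1}\theta(t_1),\dots,r_{\sigma,k}\theta(t_k)\big)$ on $[-2,2]^k$.
2. If $\tau(x,y)$ is legal on $B\times[-c,c]$, there is a symbol for the smooth function $(\tau(x,y)-\tau(x,0))/y$ on that box.
3. If $\tau(x,y)$ is legal and solvable in $y$ on $B\times[c,c']$, there is a symbol for its implicit function on $B$.

By (C2)–(C4) and induction, a term legal on $B$ defines a function in $\mathcal C$ on $B$. By continuity, it is also legal on some box containing $B$ in its interior.

**Proposition 4.** *It is semi-decidable whether a code is a symbol, and whether a term $\tau$ is legal on a box $B$. If $\tau$ is legal on $B$, then:*

- *we can compute a bound for $\tau$ on $B$, and its graph as an existential set;*
- *"$\tau>0$ on $B$" is semi-decidable, and "$\tau=0$ on $B$" is decidable;*
- *we can compute terms, legal on $B$, for the partial derivatives of $\tau$.*

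*Proof.* Say that a function $F$ in $\mathcal C$ on a box is *known* if we have an algorithm that returns, for each $\alpha$, a bound for $|\partial^\alpha F|$ and an existential formula for the graph of $\partial^\alpha F$.

Let $F$ be known. By (C5), $F=0$ if and only if $Z(F)$ has interior, while $F\ne0$ is an existential sentence. So Lemma 3 decides whether $F=0$.

We can also compute a rational Lipschitz constant $\Lambda$ for $F$. Then $F>0$ on the box if and only if, for some rational $\varepsilon>0$, we have $F>\Lambda\varepsilon$ on a finite $\varepsilon$-dense rational grid. For each grid this is an existential sentence, so positivity is semi-decidable.

Rational polynomials are known. So are the functions of rule 1, by the chain rule and the approximation oracle. Sums, products, derivatives and compositions of known functions are known, effectively. It remains to treat rules 2 and 3 for a known $\tau$.

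The function $G$ of rule 2 satisfies
$$\partial_x^\alpha\partial_y^jG(x,y)=\int_0^1s^j\,(\partial_x^\alpha\partial_y^{j+1}\tau)(x,sy)\,ds.$$
This gives a bound, and it gives the value $\partial_x^\alpha\partial_y^{j+1}\tau(x,0)/(j+1)$ at $y=0$. For $y\ne0$, the quotient rule gives an existential definition. So $G$ is known.

The function $h$ of rule 3 has graph $Z(\tau)$. Each of its derivatives is a polynomial in $1/\partial_y\tau$ and the derivatives of $\tau$, evaluated at $(x,h(x))$. A positive rational lower bound for $|\partial_y\tau|$ is found by search. So $h$ is known.

Now recurse on the codes of symbols and terms. At each stage, legality and solvability are strict inequalities on boxes between functions already known, so they are semi-decidable. Once they are confirmed, the next function is known.

Finally, to obtain a term for $\partial_i\tau$, search for a box $B'$ containing $B$ in its interior and a rational $c>0$ such that $\tau(x+ye_i)$ is legal on $B'\times[-c,c]$. Apply rule 2 and set $y=0$. ∎

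Let $T$ consist of the axioms for real closed ordered fields, with the rational constants, together with all true sentences
$$\forall x\in B\ \ \tau(x)=0\qquad\text{and}\qquad\forall x\in B\ \ \tau(x)>0\qquad(\tau\text{ legal on }B).$$
Then $\mathbb R\models T$. By Proposition 4, **the consequences of $T$ can be enumerated.**

## 4. Monomialization at one point

Nothing in this section needs to be effective.

### Germs

For $a\in\mathbb R^n$, let $\mathcal O_a$ be the ring of germs at $a$ of terms legal on a box with $a$ in its interior. These germs are closed under composition, derivatives and implicit functions. If $a_i=0$, rule 2 writes each $f\in\mathcal O_a$ as $f|_{x_i=0}+x_ig$ with $g\in\mathcal O_a$. By (C5), a nonzero germ has nonzero Taylor series, so $\mathcal O_a$ is a domain.

A germ is *normal* if it equals $x^\alpha u$ with $u\in\mathcal O_a$ and $u(a)\ne0$. We absorb into $u$ all factors $x_i$ with $a_i\ne0$, and then call $\alpha$ the *exponent*. Exponents are ordered componentwise.

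**(N1)** *If $fg$ is normal, then so are $f$ and $g$.*

Induct on the exponent $\alpha$ of $fg$; the case $\alpha=0$ is clear. If $\alpha_i>0$, then $f|_{x_i=0}\cdot g|_{x_i=0}=0$. So $x_i$ divides $f$ or $g$, and we cancel it.

**(N2)** *If $f$ and $g$ are normal and $f-g$ is normal or zero, then the exponents of $f$ and $g$ are comparable.*

Otherwise both exponents would be minimal elements of the support of the Taylor series of $f-g$. But that support is empty or has a least element.

### Points of a model

Let $K\models T$. A tuple $\xi\in K^n$ is *bounded* if its coordinates are bounded in absolute value by an integer. It then has a standard part $a=\operatorname{st}\xi\in\mathbb R^n$, and it lies in every box that has $a$ in its interior.

By the equational axioms of $T$, each $f\in\mathcal O_a$ has a well-defined value $f(\xi)\in K$. Applying the inequality axioms to rational bounds on $f$ near $a$ gives
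$$\operatorname{st}f(\xi)=f(a).$$
Evaluation respects sums, products and composition, since it is evaluation of terms.

A *substitution* for $\xi$ is a representation $\xi=\phi(\eta)$, where $\eta$ is a bounded tuple and $\phi$ is a tuple of germs in $\mathcal O_{\operatorname{st}\eta}$. Substitutions can be composed. Call $\xi$ *free* if it has no substitution with $\eta$ shorter than $\xi$. The following facts are immediate.

- Every bounded $\xi$ has a substitution with $\eta$ free: take $\eta$ as short as possible.
- A free tuple has no zero coordinate, and its subtuples are free.
- If $\xi$ is free and $\xi=\phi(\eta)$ with $\eta$ of the same length, then $\eta$ is free.

**Lemma 5.** *Let $\xi\in K^n$ be free, and let $F\in\mathcal O_{\operatorname{st}\xi}$ be nonzero. There is a substitution $\xi=\phi(\eta)$, with $\eta\in K^n$, such that $F\circ\phi$ is normal. In particular, $F(\xi)\ne0$.*

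*Proof.* The last assertion follows from the first, because $F(\xi)=\eta^\alpha u(\eta)$ and $\eta$ is free.

We induct on $n$; the case $n=0$ is trivial. Let $n\ge1$. Write the variables as $(x,y)$, the given point as $(\xi,\nu)\in K^{n-1}\times K$, and its standard part as $(a,b)$. We keep this notation after each substitution.

The Taylor series of $F$ is nonzero. So after a rational linear change of variables, $F(a,\cdot)$ has finite order at $b$. It therefore suffices to prove the lemma, at all free points of $K^n$, for germs of the form
$$F=g(x)f(x,y),\qquad g\ne0,\qquad f(a,\cdot)\text{ of finite order }p\text{ at }b.$$
We do this by a second induction, on $p$. If $p=0$, make $g$ normal by the induction on $n$. Now let $p\ge1$.

*Step 1: remove the term in $y^{p-1}$.* Let $h\in\mathcal O_a$ satisfy $h(a)=b$ and $\partial_y^{p-1}f(x,h(x))=0$. Substitute $y+h(x)$ for $y$, so that the new point is $(\xi,\nu-h(\xi))$. Now $b=0$, and repeated division by $y$ gives
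$$f=u(x,y)\,y^p+\sum_{k=2}^pc_k(x)\,y^{p-k},\qquad u(a,0)\ne0,\quad c_k(a)=0.$$
If all $c_k$ are zero, it again suffices to make $g$ normal. Assume that they are not all zero.

*Step 2: normalize the coefficients.* Apply the induction on $n$ to the product of $g$, the nonzero $c_k$, and the nonzero differences $c_k^{p!/k}-c_l^{p!/l}$. By (N1), all these germs become normal.

Let $\alpha_k$ be the exponent of a nonzero $c_k$. By (N2), the vectors $\alpha_k/k$ are totally ordered. Substituting $\pm x_i^{p!}$ for each $x_i$, which is possible because $K$ is real closed, makes them integral. Let $\gamma$ be the least of them. Then $g$ is normal, and
$$c_k=x^{k\gamma}e_k(x)\ \text{ for all }k,\qquad e_k(a)\ne0\ \text{ for some }k.$$
Since every $c_k$ vanishes at $a$, we have $a^\gamma=0$.

*Step 3: compare $y$ with $x^\gamma$.* Choose a maximal multi-index $\beta\le\gamma$ such that $\zeta=\nu/\xi^\beta$ is bounded. One exists, since $\beta=0$ qualifies. Substitute $y=x^\beta z$, with new point $(\xi,\zeta)$. Then $F=g\,x^{p\beta}f_1$, where
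$$f_1=u(x,x^\beta z)\,z^p+\sum_{k=2}^pe_k(x)\,x^{k(\gamma-\beta)}z^{p-k}.$$

Suppose first that $\beta=\gamma$. Then
$$f_1(a,z)=u(a,0)z^p+\sum_{k=2}^pe_k(a)z^{p-k}.$$
This polynomial has no root of multiplicity $p$: the missing term in $z^{p-1}$ would force that root to be $0$, whereas some $e_k(a)\ne0$. So its order at $\operatorname{st}\zeta$ is less than $p$. The induction on $p$ applies, with $gx^{p\beta}$ in place of $g$.

Otherwise, choose $i$ with $\beta_i<\gamma_i$. By the maximality of $\beta$, the element $\zeta/\xi_i$ is unbounded, so $\xi_i/\zeta$ has standard part $0$. Substitute $x_i=wz$, where $w$ takes the value $\xi_i/\zeta$. Each term of the sum in $f_1$ becomes divisible by $wz^p$. Hence $f_1=z^p(u+wq)$ for some germ $q$, and this is normal. The factor $gx^{p\beta}$ remains normal, so $F$ is normal. ∎

## 5. Parametrization by proof search

A *patch of dimension $d$* is a set $\phi(C^\circ)$, given by a box $C\subseteq\mathbb R^d$ and a tuple $\phi$ of terms legal on $C$. Patches are nonempty, connected and existential. A patch has *full rank* if $D\phi$ has rank $d$ somewhere. By Proposition 4, we can compute the maximal rank of $D\phi$ by testing which minors vanish identically.

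**Proposition 6.** *Let $f$ be legal and not identically zero on a box $B\subseteq\mathbb R^m$. We can compute finitely many patches of dimension less than $m$ whose union is $Y=Z(f)\cap B^\circ$.*

*Proof.* Write $B^\circ=\{\ell_1>0,\dots,\ell_{2m}>0\}$ with rational affine functions $\ell_i$. Call a patch $\phi(C^\circ)$ of dimension $d<m$ *good* if:

- $C\subseteq[0,\infty)^d$;
- $f\circ\phi$ is legal and zero on $C$;
- each $\ell_i\circ\phi$ equals $t^{\alpha_i}u_i(t)$ on $C$, for some $\alpha_i$ and some term $u_i$ that is legal and positive on $C$.

Good patches are contained in $Y$. By Proposition 4, they can be enumerated.

We claim that in every model $K$ of $T$, every point $\xi\in B^\circ$ with $f(\xi)=0$ lies in some good patch, interpreted in $K$.

The germ of $f$ at $\operatorname{st}\xi\in B$ is nonzero by (C5). So Lemma 5 shows that $\xi$ is not free. Write $\xi=\phi(\eta)$ with $\eta\in K^d$ free and $d<m$. Since $(f\circ\phi)(\eta)=0$, Lemma 5 shows that the germ $f\circ\phi$ is zero.

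The germs $\ell_i\circ\phi$ are nonzero, because $\ell_i(\xi)>0$. Apply Lemma 5 to their product and use (N1). After a further substitution, they are all normal: $\ell_i\circ\phi=t^{\alpha_i}u_i$. By changing signs of variables, we may assume that all coordinates of $\eta$ are positive. Then $u_i(\eta)>0$, and hence $u_i(\operatorname{st}\eta)>0$.

Let $C$ be the intersection of $[0,\infty)^d$ with a sufficiently small box around $\operatorname{st}\eta$. Then $\phi(C^\circ)$ is good, and $\eta\in C^\circ$ holds in $K$. This proves the claim.

By the compactness and completeness theorems, there is a finite list of good patches, possibly empty, such that
$$T\vdash\ \forall x\in B^\circ\ \Big(f(x)=0\ \to\ \bigvee_j\exists t\in C_j^\circ\ \ x=\phi_j(t)\Big).$$
Search for such a list together with such a proof. Since $\mathbb R\models T$, the patches found cover $Y$. ∎

If $\phi_j(C_j^\circ)\subseteq B$, then $\phi_j(C_j)\subseteq B$ by continuity. So the image of this patch under any tuple of terms legal on $B$ is again a patch, of the same dimension. We use this without further mention.

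**Lemma 7** (fibre cutting). *A patch $\phi(C^\circ)$ of dimension $d$ that does not have full rank can be effectively written as a finite union of patches of dimension less than $d$.*

*Proof.* Let $r<d$ be the maximal rank of $D\phi$. Write $C=\prod_i[a_i,b_i]$, and put
$$\rho_0=\prod_i(t_i-a_i)(b_i-t_i),\qquad\rho_i=(t_i-a_i)\rho_0\quad(1\le i\le d).$$
These functions are positive on $C^\circ$ and vanish on $\partial C$. Their differentials span $(\mathbb R^d)^*$ at each point of $C^\circ$, because $t_i-a_i=\rho_i/\rho_0$. So for one of them, say $\rho$, some $(r+1)\times(r+1)$ minor $f$ of $D(\phi,\rho)$ is not identically zero. We can find $\rho$ and $f$ by Proposition 4.

Consider a fibre of $\phi$ that meets $C^\circ$. It is compact, and $\rho$ attains its maximum on it at some $t\in C^\circ$. We show that $D(\phi,\rho)(t)$ has rank at most $r$. This is clear if $D\phi(t)$ has rank less than $r$. Otherwise $\phi$ has constant rank $r$ near $t$. The fibre is then a manifold near $t$ with tangent space $\ker D\phi(t)$, and $d\rho(t)$ vanishes on that space. This again gives the bound.

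Thus $f(t)=0$. It follows that $\phi(C^\circ)=\phi(Z(f)\cap C^\circ)$, and Proposition 6 applies. ∎

Put $\kappa(t)=t/(1-t^2)$. Applied coordinatewise, $\kappa$ is a homeomorphism $(-1,1)^n\to\mathbb R^n$. Images and preimages of existential sets under $\kappa$ are existential.

**Corollary 8.**

1. *Given an existential set $X$ and a positive integer $N$ with $X\subseteq(-N,N)^n$, we can write $X$ effectively as a finite union of patches of full rank. If $X$ has empty interior, they all have dimension less than $n$.*
2. *Truth of existential sentences is decidable.*
3. *Every existential set can be effectively written as a finite union of nonempty connected existential sets.*

*Proof.* (1) By Lemma 2, we may assume that $X=\pi(Z(g))$. Each variable $y_j$ either fills a single argument place of an atom and ranges over some interval $(-r,r)$, or occurs in no atom and ranges over $\mathbb R$.

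Substitute $r\theta(t_j)$ for $y_j$ in the first case and $\kappa(t_j)$ in the second. Write constant arguments $\pm r$ as $r\theta(\pm1)$, and clear the denominators $1-t_j^2$. By rule 1, the result is a term $f$ legal on $B=[-N,N]^n\times[-1,1]^m$, where $m$ is the number of variables $y_j$. Moreover,
$$X=\pi(Z(f)\cap B^\circ).$$
If $f=0$, this is a patch. Otherwise, apply Proposition 6. Then apply Lemma 7 repeatedly until all patches have full rank.

A patch of full rank in $\mathbb R^n$ has dimension at most $n$, and it has interior if its dimension is $n$. This gives the last assertion.

(2) Take $n=0$ in (1), and check whether the list of patches is empty.

(3) Apply (1) to $\kappa^{-1}(X)$, and take the images of the patches under $\kappa$. ∎

## 6. Complements

**Proposition 9.** *The complement of an existential set $X\subseteq\mathbb R^n$ is existential, and a formula for it can be computed.*

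*Proof.* Using $\kappa$, we may assume that $X\subseteq(-1,1)^n$. Existential sets are closed under finite intersections. So by Corollary 8(1), it suffices to treat a patch $X=\phi(C^\circ)$.

We recurse on the dimension $d$ of the patch, for all $n$ at once. By Lemma 7, we may assume that it has full rank. Find a coordinate projection $\pi:\mathbb R^n\to\mathbb R^d$ such that the Jacobian determinant $J$ of $\psi=\pi\circ\phi:C\to\mathbb R^d$ is not identically zero. Put
$$\Delta=\psi(\partial C\cup Z(J)),\qquad E=C^\circ\cap\psi^{-1}(\Delta).$$
These are existential subsets of $\mathbb R^d$, and we can compute bounds for them. When $d=0$ we have $J=1$ and both sets are empty, so no recursive call is made.

*The part over $\Delta$.* The set $\Delta$ is compact, and it is null by Sard's theorem. The set $E$ also has empty interior. Indeed, by (C5), a nonempty open subset of $E$ would contain a point where $J\ne0$, and then $\Delta$ would have interior.

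By Corollary 8(1), both $\Delta$ and $E$ are finite unions of patches of dimension less than $d$. Hence so is
$$\phi(E)=X\cap\pi^{-1}(\Delta).$$
By recursion, we compute existential formulas for $\mathbb R^d\setminus\Delta$ and $\mathbb R^n\setminus\phi(E)$.

*The part off $\Delta$.* For $w\notin\Delta$, the fibre $\psi^{-1}(w)$ lies in $C^\circ$, and $\psi$ is a local diffeomorphism at each of its points. Since $C$ is compact, the cardinality of this fibre is finite and locally constant in $w$.

By Corollary 8(3), write $\mathbb R^d\setminus\Delta=W_1\cup\dots\cup W_s$, with each $W_i$ nonempty, connected and existential. Over $W_i$ the fibres have a constant cardinality $k_i$. We compute $k_i$ by Corollary 8(2), since "some point of $W_i$ has at least $k$ preimages" is an existential sentence for each $k$.

Now $x\notin X$ if and only if one of the following holds:

- $\pi(x)\in\Delta$ and $x\notin\phi(E)$;
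- for some $i$, we have $\pi(x)\in W_i$, and there are $k_i$ distinct points $t\in C$ with $\psi(t)=\pi(x)$ and $\phi(t)\ne x$.

This condition is existential. ∎

**Proof of Theorem 1.** The "only if" direction was proved in §1. Suppose that both oracles are decidable. Existential sets are effectively closed under finite unions, finite intersections and projections. By Proposition 9, they are also effectively closed under complements. So every formula can be effectively converted into an equivalent existential formula in the language with symbols for the derivatives $\partial^\alpha S_\sigma$. Given a sentence in the language of $\mathbb R_{\mathcal S}$, convert it in this way and decide it by Corollary 8(2). ∎
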